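\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{yhmath}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\w}[1]{\wideparen{#1}}
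\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ts}[1]{\texorpdfstring{$#1$}{}}
\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\qmb}[1]{\quad\mbox{#1}\quad}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[Peetre's theorem on rigid analytic spaces]{Peetre's theorem on rigid analytic spaces:\\ $\w{\D}$ as the full endomorphism ring of $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth rigid analytic space of dimension at least two over a field $K$ of characteristic zero. We prove that every $K$-linear endomorphism of the sheaf $\cO_X$ is continuous. We deduce that every such endomorphism is a differential operator of infinite order, provided that $X$ has no boundary or the residue field of $K$ is uncountable. Over a closed subfield of $\Cp$ it is enough to assume additivity. These statements fail for the disc.
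\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Infinite-order differential operators as endomorphisms}
Ardakov and Wadsley \cite{AW1} attached to every smooth rigid analytic space a sheaf $\w\D$ of differential operators of infinite order, and proved Kashiwara's equivalence for its coadmissible modules \cite{AW2}. The introduction to \cite{AW2} expresses the hope for a $p$-adic Riemann--Hilbert correspondence, or at least for a version of the biduality theorem of Kashiwara--Kawai and Mebkhout, which rebuilds a system of equations from its solutions. The solution sheaf of the free module $\w\D$ is $\cO$. So the first case of the problem is to decide whether $\w\D$ is the endomorphism ring of $\cO$.

The known answers treat $\cO$ as a sheaf of \emph{topological} vector spaces. On a complex manifold its continuous endomorphisms form the sheaf $\D^\infty$. This was conjectured by Sato and proved by Ishimura \cite{Ish}, and Prosmans and Schneiders \cite{PS} extended it to a topological reconstruction theorem. Ardakov and Ben-Bassat \cite[Theorem 3.8]{ABB} showed that $\w\D_X$ is the sheaf of bounded endomorphisms of $\cO_X$ for all smooth rigid spaces $X$ exactly when the ground field is algebraically closed with uncountable residue field. That condition excludes $\Cp$ and all of its subfields.

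The classical Riemann--Hilbert correspondence, however, takes values in sheaves of vector spaces with no topology. For $C^\infty$ functions, Peetre's theorem \cite{Peetre} says that none is needed: every linear sheaf endomorphism is locally a differential operator. Its proof uses bump functions, which analytic geometry lacks. We show that Peetre's theorem nevertheless has an analogue in rigid geometry, in every dimension greater than one.

\subsection{Main results}
Let $K$ be a field of characteristic zero which is complete for a non-trivial non-archimedean valuation, and let $k$ be its residue field. We call a coherent sheaf $\G$ \emph{large} if the support of each of its non-zero local sections has dimension at least two. For example, a vector bundle on a reduced space all of whose irreducible components have dimension at least two is large.

\begin{MainThm}\label{ThmA}
Let $\F$ and $\G$ be coherent sheaves on a rigid $K$-analytic space $X$, with $\G$ large. Then every morphism of sheaves of $K$-vector spaces $\F\to\G$ is continuous on each open affinoid of $X$. If $k$ has positive characteristic, then so is every morphism of sheaves of abelian groups $\F\to\G$.
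\end{MainThm}

The next theorem identifies these morphisms. Spaces without boundary are defined in Subsection \ref{NoBdry}. They include proper spaces, Stein spaces and analytifications of algebraic varieties.

\begin{MainThm}\label{ThmB}
Let $X$ be a smooth rigid $K$-analytic space. Suppose that $X$ has no boundary, or that $k$ is uncountable.
\be
\item If every component of $X$ has dimension at least two, then the natural map
\[\w\D(X)\longrightarrow \End_K(\cO_X)\]
to the ring of all $K$-linear sheaf endomorphisms is an isomorphism.
\item More generally, if $\F$ and $\G$ are coherent and $\G$ is large, then the functor $-\otimes_{\w\D}\cO$ induces a bijection
\[\Hom_{\w\D}(\F\otimes_\cO\w\D,\ \G\otimes_\cO\w\D)\longrightarrow \Hom_K(\F,\G).\]
\item If $K$ is a closed subfield of $\Cp$, then (a) and (b) also hold with $\End_{\mathbb Z}$ and $\Hom_{\mathbb Z}$ in place of $\End_K$ and $\Hom_K$.
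\ee
\end{MainThm}

Thus on a flag variety or a Drinfeld space of dimension at least two over a $p$-adic field, $\w\D(X)$ is the endomorphism ring of the sheaf of abelian groups $\cO_X$. Even for continuous endomorphisms, these ground fields are not covered by \cite{ABB}.

Part (b) is modelled on Saito's dictionary \cite{Saito} between induced $\D$-modules and differential morphisms; here \emph{every} sheaf morphism is differential. If $\iota\colon Y\to X$ is a closed embedding of smooth spaces with $Y$ of pure dimension at least two, then (b) identifies the sections of the transfer bimodule of \cite{AW2} with $\Hom_K(\cO_X,\iota_\ast\cO_Y)$.

We obtain the following reconstruction statements, in which no topology on spaces of sections appears.

\begin{MainThm}\label{ThmC}
Let $X$ be a smooth rigid $K$-analytic space, all of whose components have dimension at least two.
\be
\item Every $K$-linear sheaf isomorphism between line bundles on $X$ is $\cO_X$-linear.
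\item Let $Y$ be any rigid $K$-analytic space and let $h\colon X\to Y$ be an isomorphism of $G$-topological spaces. If $h_\ast\cO_X\cong\cO_Y$ as sheaves of $K$-vector spaces, then $h$ underlies an isomorphism of rigid spaces.
\item Suppose that $k$ is uncountable. Then $\sHom_{\w\D}(-,\cO)$ and $\sHom_K(-,\cO)$ are mutually inverse anti-equivalences
\[
\left\{\begin{array}{c}\text{left $\w\D$-modules that are locally}\\ \text{direct summands of some $\w\D^{\,r}$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{sheaves of $K$-vector spaces that are}\\ \text{locally direct summands of some $\cO^r$}\end{array}\right\}.
\]
\ee
\end{MainThm}

Part (c) is an underived biduality theorem. We do not compute higher Ext groups, and we do not obtain a derived Riemann--Hilbert correspondence for arbitrary coadmissible modules. Our method depends on affinoids being open, and we make no claim about complex manifolds.

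\subsection{Structure of this paper}
Section \ref{Review} collects preliminaries.

The main construction is in Section \ref{Geometry}. We find an affinoid subdomain $U$ of the bidisc and infinitely many closed subalgebras $N_j$ of $\cO(U)$ with two properties. Each $N_j$ is defined by a condition of analytic continuation, so every sheaf endomorphism preserves it. The $N_j$ also satisfy a Chinese remainder theorem, and this replaces bump functions. The domain $U$ is the boundary of a tube around a divisor in a rational surface, and each $N_j$ comes from contracting one of the infinitely many exceptional curves of that surface. The surface is the well-known one on which the Lyness map becomes an automorphism; see \cite{Duis}. We verify all the facts about it that we use.

Section \ref{Cont} deduces automatic continuity by a gliding hump. This type of argument is classical for local operators \cite{Peetre}, \cite{AN}. Earlier automatic continuity results in analytic geometry, such as \cite{Mas} and \cite{Rac}, concern maps that satisfy an algebraic condition: module homomorphisms, or differential operators of finite order.

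Section \ref{Diff} passes from continuous morphisms to differential operators. The formula for the coefficients of an operator, their estimate at a point, and the use of an uncountable residue field follow \cite{ABB}. To treat arbitrary ground fields we add a non-archimedean form of Hartogs' lemma.

Theorems \ref{ThmA}--\ref{ThmC} are proved in Section \ref{Main}. Appendix \ref{Sharp} shows that Theorem \ref{ThmA} fails for the structure sheaf of the disc, and that Theorem \ref{ThmB}(a) fails for closed polydiscs when $k$ is countable.

\subsection{Conventions}
We fix $\pi\in K$ with $0<|\pi|<1$, taking $\pi=p$ if $k$ has characteristic $p>0$. The closure $K_0$ of $\mathbb Q(\pi)$ in $K$ is $\Qp$ or $\mathbb Q((\pi))$, so it is discretely valued. A map is \emph{$\pi$-linear} if it is additive and commutes with multiplication by $\pi$. Every $K$-linear map is $\pi$-linear, and if $k$ has positive characteristic then so is every additive map.

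A sheaf morphism is \emph{continuous} if it is continuous on the sections over each open affinoid. Reduced affinoid algebras carry the supremum norm. We use the basic theory of affinoids \cite{BGR} freely. In particular, submodules of finitely generated modules over an affinoid algebra are closed.

\section{Review of \ts{\w\D} and of coherent sheaves}\label{Review}

\subsection{Induced modules}\label{Induced}
Let $X$ be smooth and let $W$ be an open affinoid with \emph{coordinates} $z_1,\ldots,z_n\in\cO(W)$. By this we mean that the $dz_i$ form a basis of $\Omega^1_W$. Let $\partial_1,\ldots,\partial_n$ be the dual derivations. A family $(m_\alpha)_{\alpha\in\mathbb N^n}$ in a Banach space is \emph{rapidly decreasing} if $\|m_\alpha\|^{1/|\alpha|}\to0$ as $|\alpha|\to\infty$. Dividing $m_\alpha$ by $\alpha!$ does not affect this condition.

By \cite[Lemmas 3.4--3.6]{ABB}, $\w\D(W)$ consists of the series $\sum a_\alpha\partial^\alpha$ with $(a_\alpha)$ rapidly decreasing in $\cO(W)$, and these rings form a sheaf that acts on $\cO$.

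Let $\G$ be coherent. By the open mapping theorem, passing to rapidly decreasing families preserves exact sequences of Banach spaces whose maps have closed images. Applying this to a finite presentation of $\G(W)$ and to Tate's acyclicity theorem, we find that
\[(\G\otimes_\cO\w\D)(W)=\left\{\sum m_\alpha\partial^\alpha : (m_\alpha)\text{ is rapidly decreasing in }\G(W)\right\}.\]
Such a series acts by $f\mapsto\sum\partial^\alpha(f)m_\alpha$. This defines a morphism
\[\rho\colon\G\otimes_\cO\w\D\longrightarrow\sHom_K(\cO,\G)\]
of right $\w\D$-modules, where $\w\D$ acts on the target by precomposition.

\begin{defn}
The \emph{coefficients} of a $K$-linear morphism $T\colon\cO_W\to\G|_W$ are
\[c_\alpha(T):=\sum_{\beta\le\alpha}\binom{\alpha}{\beta}(-z)^{\alpha-\beta}\,T(z^\beta)\ \in\ \G(W).\]
\end{defn}

If $T=\rho(\sum m_\alpha\partial^\alpha)$ then $c_\alpha(T)=\alpha!\,m_\alpha$. Hence $\rho$ is injective.

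\subsection{Coprimary modules}\label{Coprim}
A coherent sheaf $\G$ is large if and only if $\dim\cO(W)/\mathfrak p\ge2$ for every open affinoid $W$ and every associated prime $\mathfrak p$ of $\G(W)$. By primary decomposition, $\G(W)$ is then a closed submodule of a finite direct sum of quotients of $\G(W)$, each of which has a single associated prime, of dimension at least two. We call these its \emph{coprimary quotients}.

Suppose that $x$ is a smooth point of a rigid space, with residue field $K'$. The henselian local ring at $x$ contains $K'$, and a regular system of parameters identifies a basis of neighbourhoods of $x$ with polydiscs over $K'$.

\begin{lem}
Let $X$ be a smooth affinoid, and let $M$ be a finitely generated $\cO(X)$-module with a single associated prime $\mathfrak p$. Suppose that $r:=\dim\cO(X)/\mathfrak p\ge1$. Then $X$ has an affinoid subdomain $W\cong\Sp K'\langle z_1,\ldots,z_n\rangle$, with $K'/K$ finite, such that
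\be
\item $M_W:=\cO(W)\otimes_{\cO(X)}M$ is free of finite rank over $K'\langle z_1,\ldots,z_r\rangle$, and
\item $M\to M_W$ is injective.
\ee
We may require $K'$ to contain any given finite extension of $K$.
\end{lem}

\begin{proof}
The reduced subvariety $Z=V(\mathfrak p)$ has a smooth point. Around it we can choose a polydisc $W$ in which $Z$ is given by $z_{r+1}=\cdots=z_n=0$. A power of $\mathfrak p$ kills $M$, so $M_W$ is finitely generated over $K'\langle z_1,\ldots,z_r\rangle$, and it is free over a dense Zariski open subset of the $r$-dimensional polydisc. Since $r\ge1$, this subset has a point whose residue field contains the given extension. Replacing the $r$-dimensional polydisc by a small polydisc around that point gives (a).

The kernel $N$ of $M\to M_W$ satisfies $\cO(W)\otimes N=0$, by flatness. If $N$ were non-zero then its support would be $Z$, which meets $W$. This proves (b).
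\end{proof}

\subsection{Spaces without boundary}\label{NoBdry}
An affinoid subdomain $W'$ of an affinoid $W$ is \emph{relatively compact}, written $W'\Subset W$, if $\cO(W)$ has a system of affinoid generators whose supremum seminorms on $W'$ are less than $1$. We say that $X$ \emph{has no boundary} if it has an admissible covering by affinoids $W'$, each relatively compact in some open affinoid $W$ of $X$.

If $X$ is also smooth, then we can arrange that each $W$ has coordinates. Indeed, choose $h_1,\ldots,h_m$ generating the unit ideal of $\cO(W)$ such that coordinates exist on each locus $h_i\ne0$. Choose $\lambda\in K^\times$ with $\max_i|h_i|\ge|\lambda|$ on $W$. The affinoids $W'(\lambda/h_i)$ cover $W'$, and $W'(\lambda/h_i)\Subset W(\pi\lambda/h_i)$.

\section{Independent conditions of analytic continuation}\label{Geometry}

In this section $F$ is a complete discretely valued field with valuation ring $F^\circ$ and uniformiser $\varpi$. We assume that $F$ contains an element $a$ with $a^2-a+1=0$. All that we use is that $a$ and $a-1$ are units of $F^\circ$. Schemes are over $F^\circ$, and a bar denotes the special fibre.

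\subsection{The Lyness surface}\label{Lyness}
Let $Q$ be the closure in $(\PP^1)^3$ of the surface $xx'=y+a$. Projection to $(x,y)$ identifies $Q$ with the blow-up of $\PP^1\times\PP^1$ along the sections $(0,-a)$ and $(\infty,\infty)$. On $Q$ we have the five relative curves
\begin{gather*}
C_1=\{y=0\},\qquad C_2=\{x=0,\ x'=\infty\},\qquad C_3=\{x'=y=\infty\},\\
C_4=\{x=y=\infty\},\qquad C_5=\{x=\infty,\ x'=0\},
\end{gather*}
whose indices we read modulo $5$. In the coordinates $(x,x',y)$ we also have the six sections
\[\begin{array}{lll}
p_1=(-a,-1,0),& p_2=(0,\infty,-1),& p_3=(-1,\infty,\infty),\\
p_4=(\infty,-1,\infty),& p_5=(\infty,0,-1),& p_6=(-1,-a,0).
\end{array}\]
These sections are disjoint from each other and from $E_7:=\{x=0,\ y=-a\}$. The section $p_i$ lies on $C_i$ and is disjoint from the other four curves $C_j$.

Let $S$ be the blow-up of $Q$ along $p_1,\ldots,p_6$, with exceptional divisors $E_1,\ldots,E_6$. It is smooth and projective over $F^\circ$. We keep the names $C_j$ and $E_7$ for the strict transforms, so that $E_1,\ldots,E_7$ are pairwise disjoint. Put
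\[H:=E_1\cup\cdots\cup E_6\qmb{and} C:=C_1\cup C_2\cup C_4\cup C_5.\]

\begin{lem}\hfill
\be
\item The map $(x,y)\mapsto(y,(y+a)/x)$ extends to an automorphism $\varphi$ of $S$. It satisfies $\varphi(E_i)=E_{i+1}$ for $1\le i\le6$, and $\varphi(C_j)=C_{j+1}$ for all $j$.
\item The function $h=(x+1)(y+1)(x+y+a)/xy$ is $\varphi$-invariant. It defines a morphism to $\PP^1$ near $E_1$, which restricts to an isomorphism $E_1\to\PP^1$.
\item The functions $x$ and $w:=(y+a)/xy$ define an open immersion of $S\setminus(H\cup C)$ into $\mathbb A^2$.
\ee
\end{lem}

\begin{proof}
(a) The involution of $Q$ that exchanges $x$ and $x'$ sends $p_i$ to $p_{7-i}$. So it lifts to an involution $\iota_1$ of $S$ with $\iota_1(E_i)=E_{7-i}$ for $1\le i\le6$ and $\iota_1(C_j)=C_{2-j}$.

We can also obtain $S$ from $\PP^1\times\PP^1$ by blowing up $(\infty,\infty)$, then the section $y/x=-1$ of its exceptional divisor, and then
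\[(-a,0),\quad(0,-1),\quad(-1,\infty),\quad(\infty,-1),\quad(-1,0),\quad(0,-a).\]
This description is symmetric in $x$ and $y$. So exchanging $x$ and $y$ gives an involution $\iota_2$ of $S$, with $\iota_2(E_i)=E_{8-i}$ and $\iota_2(C_j)=C_{3-j}$. Take $\varphi=\iota_2\iota_1$.

(b) The function $h$ is visibly fixed by $\iota_2$. It is fixed by $\iota_1$ because it equals $(x+1)(x'+1)(y+1)/y$. Near $p_1$ it is a unit times $(x+y+a)/y$, and $x+y+a$ and $y$ generate the ideal of $p_1$.

(c) Put $u=1/y$. The open subscheme $Q\setminus(C_1\cup C_4\cup C_5)$ is the blow-up of $\Spec F^\circ[x,u]$ in the ideal $(x,1+au)$. Removing the strict transform $C_2$ of $\{x=0\}$ leaves $\Spec F^\circ[x,u,w]$, where $w=(1+au)/x$. This equals $\Spec F^\circ[x,w]$ because $a$ is a unit. Finally, $S\setminus(H\cup C)$ is open in $Q\setminus C$.
\end{proof}

\subsection{Exceptional curves that do not meet on \ts{H}}\label{Curves}
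Define $E_n:=\varphi^{n-1}(E_1)$ for all $n\ge1$; this agrees with the previous notation. Each $\ov E_n$ has self-intersection $-1$, and $E_n$ meets $C_j$ only if $n\equiv j\bmod5$. Let
\[Y_0:=\ov H\setminus(\ov C_1\cup\cdots\cup\ov C_5).\]
This affine curve is obtained by removing one point from each of the six components of $\ov H$.

\begin{prop}
There is a sequence $\Gamma_1,\Gamma_2,\ldots$ of curves among the $E_n$ such that
\be
\item each $\Gamma_j$ is disjoint from $C$,
\item the sets $Z_j:=\ov\Gamma_j\cap\ov H$ are finite, pairwise disjoint and contained in $Y_0$, and
\item each $Z_j$ meets both $\ov E_4\cup\ov E_5$ and $\ov E_1\cup\ov E_6$.
\ee
\end{prop}

\begin{proof}
Choose positive integers $m_1,m_2,\ldots$ inductively so that $m_j\equiv-1\bmod7$, and so that $m_j$ is divisible by $5$ and by $m_l+r$ whenever $l<j$ and $2\le r\le7$. This is possible because the integers $m_l+r$ are prime to $7$. For such $l$ and $r$,
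\[\gcd(m_l+r,\ m_j+r)=\gcd(m_l+r,\ r)\le6,\]
since this number divides $r$ and is prime to $7$. Put $\Gamma_j:=E_{m_j+8}$. Then (a) holds because $m_j+8\equiv3\bmod5$.

A geometric point $c$ of $E_i\cap E_n$ is fixed by $\varphi^{n-i}$. Indeed, $c$ and $\varphi^{n-i}(c)$ both lie on $E_n$ and have the same image under $h$, and $h$ is injective on $E_n$ by Lemma \ref{Lyness}(b). Now suppose that $c\in E_i\cap\Gamma_l\cap\Gamma_j$ with $1\le i\le6$ and $l<j$, and put $r=8-i$. Then $c$ is fixed by $\varphi^{m_l+r}$ and by $\varphi^{m_j+r}$, and hence by $\varphi^g$ for some $1\le g\le6$. So
\[c\in E_i\cap E_{i+g}=\varphi^{i-1}(E_1\cap E_{1+g})=\emptyset.\]
Thus the $Z_j$ are pairwise disjoint.

The complete curve $\ov\Gamma_j$ cannot lie in the affine plane, so $Z_j\ne\emptyset$ by (a) and Lemma \ref{Lyness}(c). Therefore the $\ov\Gamma_j$ are pairwise distinct. Only finitely many curves of negative self-intersection lie in fibres of the two morphisms $x,y\colon\ov S\to\PP^1$, and at most six of the $Z_j$ meet $\ov H\setminus Y_0$. After discarding finitely many $\Gamma_j$, we may assume that $Z_j\subset Y_0$ and that $x$ and $y$ are non-constant on $\ov\Gamma_j$.

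Since $x$ is constant on each component of $\ov H$, the set $Z_j$ is finite. Moreover $\ov\Gamma_j$ meets both
\[x^{-1}(\infty)=C_4\cup C_5\cup E_4\cup E_5\qmb{and} y^{-1}(0)=C_1\cup E_1\cup E_6.\]
Together with (a), this gives (c).
\end{proof}

\subsection{Tubes}\label{Tubes}
Since $\Gamma_j$ is the image of $E_1$ under an automorphism, there is a morphism $q_j\colon S\to S_j$ onto a smooth projective $F^\circ$-scheme that blows $\Gamma_j$ down to a section $o_j$. The image $H_j:=q_j(H)$, with its reduced structure, is a Cartier divisor that is flat over $F^\circ$. We have
\begin{equation}\label{pullback}
q_j^\ast H_j=H+d_j\Gamma_j,\qquad d_j=\ov\Gamma_j\cdot\ov H>0.
\end{equation}
In particular $o_j\subset H_j$.

The curve $\ov H_j$ is a generically reduced divisor on a smooth surface, so it is reduced. Its open subset $Y_j:=q_j(Y_0)$ is affine, since it has no complete component. The morphism $Y_0\to Y_j$ is finite. It collapses $Z_j$ to the point $\ov o_j$, and is an isomorphism over the complement of that point. For $j=0$ we put $S_0=S$ and $H_0=H$.

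For each $j\ge0$, remove the six points of $\ov H_j\setminus Y_j$ from $S_j$, and form the dilatation along $Y_j$. Over an affine open $\Spec A$ on which $H_j$ has equation $g$, the dilatation is the flat $F^\circ$-scheme
\[\Spec A[\tau]/(\varpi\tau-g).\]
Let $\mathfrak T_j$ be its $\varpi$-adic completion. If $L_j$ denotes the conormal sheaf of $Y_j$ in $\ov S_j$, then the special fibre of $\mathfrak T_j$ is the normal bundle of $Y_j$. This is affine, so
\[\mathfrak T_j=\Spf\A_j\qmb{with}\A_j/\varpi\A_j=\bigoplus_{m\ge0}H^0(Y_j,L_j^m).\]

Let $\mathfrak U_j\subset\mathfrak T_j$ be the open formal subscheme on which $\tau$ is invertible. Its special fibre is a $\mathbb G_m$-torsor over $Y_j$, so it is affine and reduced. Hence its generic fibre $U_j$ is affinoid, and $\cO(\mathfrak U_j)$ is the unit ball of $\cO(U_j)$. Concretely, $U_j$ is the open subspace of the rigid generic fibre of $S_j$ consisting of the points that specialise to $Y_j$ and satisfy $|g|=|\varpi|$.

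By \eqref{pullback}, $q_j$ induces a morphism $\mathfrak T_0\to\mathfrak T_j$, and so a homomorphism $\A_j\to\A_0$. Over $Y_j\setminus\{\ov o_j\}$ this morphism is an isomorphism, and it identifies the corresponding parts of $\mathfrak U_0$ and $\mathfrak U_j$. We write $\mathfrak U_j'$ for this common affine open part, and $U_j'$ for its generic fibre.

\begin{lem}
The functions $x$ and $w$ identify all the $U_j$, $j\ge0$, with affinoid subdomains of a single closed bidisc $B$ over $F$. These identifications are compatible with the inclusions of $U_j'$ in $U_0$ and $U_j$.
\end{lem}

\begin{proof}
The affinoid $U_j$ does not meet $H_j$. So $q_j$ identifies it with an open affinoid in the rigid generic fibre of $S$, compatibly with the inclusions of $U'_j$. Its points specialise to $Y_0\cup\ov\Gamma_j$ (to $Y_0$ if $j=0$), which is disjoint from $\ov C$. If $s$ is an equation for $H$ near the specialisation of such a point, then $|s|\ge|\varpi|$ at that point, by \eqref{pullback}.

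By Lemma \ref{Lyness}(c), $(x,w)$ is therefore an open immersion on $U_j$. There is an integer $N$ such that $x$ and $w$ are sections of $\cO(NH)$ over $S\setminus C$. Hence $|x|,|w|\le|\varpi|^{-N}$ on $U_j$, for every $j$.
\end{proof}

\subsection{A Chinese remainder theorem}\label{CRT}

\begin{lem}
Let $f_1,\ldots,f_j\in\A_0$. There is $f\in\A_0$ such that $f-f_l$ lies in the image of $\A_l$ for each $l=1,\ldots,j$.
\end{lem}

\begin{proof}
We must show that the map
\[\A_0\oplus\bigoplus_{l=1}^j\A_l\longrightarrow\A_0^{\,j},\qquad (f,(g_l))\longmapsto(f-q_l^\ast g_l)_l\]
is surjective. Both sides are $\varpi$-adically complete, so it is enough to work modulo $\varpi$. The map is then graded, and we fix a degree $m$. Write $P=H^0(Y_0,L_0^m)$.

Let $\mathfrak m_l\subset\cO(Y_l)$ be the maximal ideal of $\ov o_l$. The cokernel of $H^0(Y_l,L_l^m)\to P$ is a finitely generated $\cO(Y_l)$-module supported at $\mathfrak m_l$. So for large $N$ the image contains $\mathfrak m_l^NP$. The ideals $\mathfrak m_l^N\cO(Y_0)$ are pairwise comaximal, because their zero sets $Z_l$ are pairwise disjoint. Hence $P\to\bigoplus_lP/\mathfrak m_l^NP$ is surjective, as required.
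\end{proof}

\subsection{The subalgebras \ts{N_j}}\label{Key}
Put $U:=U_0$. Let $e\in\A_0$ be the idempotent that equals $1$ over $\ov E_4\cup\ov E_5$ and $0$ over the other components of $Y_0$; we also write $e$ for its image in $\cO(U)$. For $j\ge1$ define
\[N_j:=\{f\in\cO(U): f|_{U_j'}\text{ extends to }U_j\}.\]
The rest of the paper uses only the following properties of these subdomains of $B$.

\begin{thm}
Let $j\ge1$.
\be
\item The restriction map $\cO(U_j)\to\cO(U_j')$ is an isometry. Hence $N_j$ is a closed $\cO(B)$-subalgebra of $\cO(U)$.
\item There is $v_j\in\cO(U)$ with $\|v_j\|\le1$, such that $v_j-e\in N_j$ and $v_j\in N_l$ for all $1\le l<j$.
\item If $f\in\cO(B)$ and $ef\in N_j$, then $f=0$.
\ee
\end{thm}

\begin{proof}
(a) The special fibre of $\mathfrak U_j'$ is a dense open subscheme of the reduced special fibre of $\mathfrak U_j$. So $\cO(\mathfrak U_j)\to\cO(\mathfrak U_j')$ is injective modulo $\varpi$.

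(b) The image of $\A_l$ in $\cO(U)$ lies in $N_l$. Apply Lemma \ref{CRT} to $(0,\ldots,0,e)$.

(c) Suppose that $f\ne0$, and let $G\in\cO(U_j)$ extend $ef|_{U_j'}$. Then $G(G-f)=0$ on $U'_j$, and hence on $U_j$ by (a). The ring of functions on an affinoid subdomain of $B$ is a finite product of domains, and $f$ is non-zero in each factor. So $G=\varepsilon f$ for an idempotent $\varepsilon\in\cO(U_j)$, and $\varepsilon=e$ on $U_j'$.

This idempotent lies in $\cO(\mathfrak U_j)$, and so defines a locally constant function on the special fibre of $\mathfrak U_j$. That fibre has six irreducible components, one above each $q_j(\ov E_i\cap Y_0)$. The function equals $1$ on those with $i\in\{4,5\}$, and $0$ on the others. By Proposition \ref{Curves}(c), a component of each kind contains the fibre above $\ov o_j$. This is a contradiction.
\end{proof}

\section{Automatic continuity}\label{Cont}

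\subsection{Banach-valued functions on the bidisc}\label{Hump}
Let $F$ be a finite extension of $K_0$ containing a root of $a^2-a+1$, and keep the notation of Subsection \ref{Key}. For an $F$-Banach space $V$ and an affinoid subdomain $W$ of $B$, put
\[\cO_V(W):=\cO(W)\widehat\otimes_FV.\]
Since $F$ is discretely valued, after passing to an equivalent norm we may assume that $V=c_0(I,F)$ for some set $I$ \cite[\S1]{Serre}. Then $\cO_V(W)=c_0(I,\cO(W))$. Define
\[N_j(V):=\{f\in\cO_V(U):f|_{U_j'}\text{ extends to an element of }\cO_V(U_j)\}.\]
By Theorem \ref{Key}(a), this equals $c_0(I,N_j)$. So it is closed in $\cO_V(U)$, and it contains $N_j\cdot\cO_V(B)$. By Theorem \ref{Key}(c), the formula
\[\|f\|_j:=\inf\{\|ef-g\|:g\in N_j(V)\}\]
defines a continuous \emph{norm} on $\cO_V(B)$.

\begin{thm}
Let $V$ and $V'$ be $F$-Banach spaces. Let $T\colon\cO_V\to\cO_{V'}$ be a $\pi$-linear morphism of presheaves on the affinoid subdomains of $B$. Then $T\colon\cO_V(B)\to\cO_{V'}(B)$ is continuous.
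\end{thm}

\begin{proof}
Since $T$ commutes with restriction, it maps $N_j(V)$ into $N_j(V')$. Restricting to the two parts of $U$ determined by $e$, we also see that $T(ef)=eT(f)$ for all $f\in\cO_V(U)$.

We claim that for some $j$ the function $f\mapsto\|Tf\|_j$ is bounded on the unit ball of $\cO_V(B)$. If not, then by $\pi$-linearity each of these functions is unbounded on every ball around zero. So we can choose $f_1,f_2,\ldots\in\cO_V(B)$ inductively, with
\begin{equation}\label{hump}
\|f_j\|\le\frac1j\qmb{and}\|Tf_j\|_j>\max\Big\{j,\ \max_{l<j}\|T(v_lf_l)\|\Big\}.
\end{equation}
The series $\Phi:=\sum_{l\ge1}v_lf_l$ converges in $\cO_V(U)$. For each $j$, Theorem \ref{Key}(b) gives
\[\Phi-\sum_{l<j}v_lf_l-ef_j=(v_j-e)f_j+\sum_{l>j}v_lf_l\ \in\ N_j(V),\]
because $N_j(V)$ is closed. Applying $T$ to the finite sum on the left, we obtain
\[T\Phi-\sum_{l<j}T(v_lf_l)-eT(f_j)\ \in\ N_j(V').\]
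Therefore $\|Tf_j\|_j\le\max\{\|T\Phi\|,\max_{l<j}\|T(v_lf_l)\|\}$. By \eqref{hump} this forces $\|T\Phi\|>j$ for every $j$, which is absurd. The claim follows.

For this $j$, the map $T$ is continuous when its target is given the norm $\|\cdot\|_j$. Being $\pi$-linear, $T$ is linear over $\mathbb Q(\pi)$, and hence over $K_0$ by continuity. The norm $\|\cdot\|_j$ defines a Hausdorff topology that is coarser than the Banach topology of $\cO_{V'}(B)$. So the graph of $T$ is closed, and the closed graph theorem over $K_0$ completes the proof.
\end{proof}

\subsection{Coherent sheaves}\label{CohCont}

\begin{thm}
Let $\F$ and $\G$ be coherent sheaves on a rigid $K$-analytic space $X$, with $\G$ large. Every $\pi$-linear sheaf morphism $T\colon\F\to\G$ is continuous.
\end{thm}

\begin{proof}
We may assume that $X$ is affinoid, and consider only global sections. After pushing forward along a closed embedding, we may assume that $X$ is a polydisc. A surjection $\cO^m\to\F$ is open on global sections, so we may assume that $\F=\cO$. By Subsection \ref{Coprim}, we may replace $\G$ by the sheaf associated to a coprimary quotient $M$ of $\G(X)$. Its support has dimension $r\ge2$.

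Choose $W=\Sp K'\langle z_1,\ldots,z_n\rangle$ as in Lemma \ref{Coprim}, with $K'$ containing a root $a$ of $a^2-a+1$. Put $F=K_0(a)$ and identify $B$ with $\Sp F\langle z_1,z_2\rangle$ by rescaling. To an affinoid subdomain $B'$ of $B$ attach the affinoid subdomain
\[B'_{K'}\times\Sp K'\langle z_3,\ldots,z_n\rangle\]
of $W$. The sections of $\cO$ and of $\G$ over it are $\cO_V(B')$ and $\cO_{V'}(B')$, naturally in $B'$. Here
\[V=K'\langle z_3,\ldots,z_n\rangle\qmb{and}V'=K'\langle z_3,\ldots,z_r\rangle^d,\]
and $d$ is the rank of $M_W$ over $K'\langle z_1,\ldots,z_r\rangle$.

By Theorem \ref{Hump}, $T\colon\cO(W)\to M_W$ is continuous. So is the composite $\cO(X)\to M\to M_W$. Since $M\to M_W$ is continuous and injective, $T\colon\cO(X)\to M$ is $K_0$-linear and has closed graph. Hence it is continuous.
\end{proof}

\section{From continuous morphisms to differential operators}\label{Diff}

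\subsection{A lemma of Hartogs type}\label{Hartogs}
Let $K'$ be a complete non-archimedean field, and let $\eta\in K'$ satisfy $0<|\eta|<1$. Put
\[\Sigma_\eta:=\Big\{\sum_{i\ge1}\epsilon_i\eta^i:\epsilon_i\in\{0,1\}\Big\}.\]
We write $|f|_\delta$ for the Gauss norm of radius $\delta$ of a power series $f$.

\begin{lem}
Let $f_i\in K'\langle t_1,\ldots,t_n\rangle$, and let $m_i$ be positive integers tending to infinity. Suppose that $|f_i|_1\le R^{m_i}$ for some constant $R$, and that $|f_i(t)|^{1/m_i}\to0$ for every $t\in\Sigma_\eta^n$. Then $|f_i|_{|\eta|}^{1/m_i}\to0$.
\end{lem}

\begin{proof}
Let $v$ be the additive valuation with $v(\eta)=1$. For $f=\sum b_\beta t^\beta$, let $\nu(f):=\min_\beta(v(b_\beta)+|\beta|)$ be the valuation corresponding to $|f|_{|\eta|}$. Let $\mu$ be the probability measure on $\Sigma_\eta$ for which the digits $\epsilon_i$ are independent and uniformly distributed. We first show that
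\begin{equation}\label{mean}
\int_{\Sigma_\eta^n}v(f(t))\,d\mu^n(t)\le2^n\nu(f)\qmb{whenever}|f|_1\le1.
\end{equation}

Let $x$ be algebraic over $K'$ with $v(x)\ge0$. All $t\in\Sigma_\eta$ with $v(t-x)>l$ have the same first $l$ digits, so they form a set of measure at most $2^{-l}$. Summing over the integers $l\ge0$ gives $\int v(t-x)\,d\mu\le2$.

Suppose that $n=1$ and $f\ne0$. Let $d$ be the largest index with $\nu(f)=v(b_d)+d$. Weierstrass preparation on the disc of radius $|\eta|$ gives
\[v(f(t))=v(b_d)+\sum_{l=1}^dv(t-x_l)\]
on that disc, where the $x_l$ are the zeros of $f$ in it. So the integral in \eqref{mean} is at most $v(b_d)+2d\le2\nu(f)$.

For $n>1$, write $f=\sum_d g_d(t_1,\ldots,t_{n-1})t_n^d$ and choose $d$ with $\nu(f)=\nu(g_d)+d$. By the case $n=1$, the integral over $t_n$ is at most $2(v(g_d(t_1,\ldots,t_{n-1}))+d)$. Now \eqref{mean} follows by induction.

Multiplying $f_i$ by $\eta^{Nm_i}$ for a fixed large $N$, we may assume that $|f_i|_1\le1$. The functions $v(f_i(t))/m_i$ are then non-negative and tend to infinity pointwise. Their integrals tend to infinity by Fatou's lemma. Hence $\nu(f_i)/m_i\to\infty$ by \eqref{mean}.
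\end{proof}

\noindent\textbf{For the rest of Section \ref{Diff}, $X$ is a smooth affinoid and $\G$ is a large coherent sheaf on $X$.}

\subsection{Linearity over the constants}\label{Const}

\begin{prop}
Let $K_1$ be either $K_0$ or $K$, and let $T\colon\cO\to\G$ be a $K_1$-linear sheaf morphism. Suppose that $\theta\in\cO(X)$ is a root of a non-zero polynomial over $K_1$. Then $T(\theta f)=\theta T(f)$ for all $f\in\cO(X)$.
\end{prop}

\begin{proof}
The morphism $T$ is continuous by Theorem \ref{CohCont}. By Subsection \ref{Coprim} we may assume that $X=\Sp K'\langle z_1,\ldots,z_n\rangle$ and that $\G(X)$ is free of finite rank over $K'\langle z_1,\ldots,z_r\rangle$, with $r\ge2$. We may also assume that $K'$ contains a splitting field $K_2$ over $K_1$ of the given polynomial. Then $\theta\in K_2$, since $\cO(X)$ is a domain. We view sections of $\G$ as vectors of power series in $z_1,\ldots,z_r$.

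The continuous $K_1$-linear sheaf morphisms $\cO\to\G$ form a module over $K_2\otimes_{K_1}K_2$. So $T=\sum_\sigma T_\sigma$, where $\sigma$ runs over the Galois group of $K_2/K_1$ and $T_\sigma$ is a continuous $\sigma$-semilinear sheaf morphism. It is enough to show that $T_\sigma(f)=0$ whenever $\sigma\ne1$ and $f\in\cO(X)$.

Introduce a further variable $u$ and put
\[b_m(z_1,\ldots,z_r,u):=\sum_{i=0}^m\binom mi(-u)^{m-i}\,T_\sigma(z_1^if).\]
The norms $|b_m|_1$ are bounded. For $c\in K_2$ with $|c|\le1$, semilinearity gives
\[b_m(z_1,\ldots,z_r,\sigma c)=T_\sigma((z_1-c)^mf).\]
Now $T_\sigma$ is continuous on the subdomain $|z_1-c|\le\delta$, for arbitrarily small $\delta$, and there $(z_1-c)^mf$ has norm at most $\delta^m|f|_1$. Hence
\[|b_m(c,t_2,\ldots,t_r,\sigma c)|^{1/m}\to0\qmb{for all}t_2,\ldots,t_r\in\Sigma_\pi.\]

Choose $\lambda\in K_2$ with $|\lambda|\le1$ and $\sigma\lambda\ne\lambda$. Since $\sigma$ fixes $\Sigma_\pi$ pointwise, Lemma \ref{Hartogs} applies to each component of the sequence
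\[b_m(t_0+\lambda t_1,\ t_2,\ldots,t_r,\ t_0+\sigma(\lambda)t_1)\]
of power series in $t_0,\ldots,t_r$. This linear substitution is invertible. So there is a radius $\delta>0$ for which $|b_m|_\delta^{1/m}\to0$. But the coefficient of $u^m$ in $b_m$ is $\pm T_\sigma(f)$, and so $|b_m|_\delta\ge\delta^m|T_\sigma(f)|_\delta$. Therefore $T_\sigma(f)=0$.
\end{proof}

\subsection{The coefficients at a point}\label{Pointwise}
Suppose from now on that $X$ has coordinates $z_1,\ldots,z_n$, and let $T\colon\cO\to\G$ be a $K$-linear sheaf morphism.

\begin{lem}\hfill
\be
\item The family $(c_\alpha(T))$ has rapidly decreasing image in every quotient module of $\G(X)$ of finite length.
\item If $c_\alpha(T)=0$ for all $\alpha$, then $T=0$.
\ee
\end{lem}

\begin{proof}
Let $x\in X$ have residue field $K'$. It has a basis of neighbourhoods $W_\delta$ that are polydiscs over $K'$, of radius $\delta$ in the variables $u_i=z_i-z_i(x)$. On $W_\delta$ the map $T$ is continuous by Theorem \ref{CohCont}, and $K'$-linear by Proposition \ref{Const}.

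(a) We may assume that the quotient is supported at $x$. It is then a quotient of every $\G(W_\delta)$. The $K'$-bilinear map $(f,g)\mapsto gT(f)$ sends $(z\otimes1-1\otimes z)^\alpha=(u\otimes1-1\otimes u)^\alpha$ to $c_\alpha(T)$. So on $W_\delta$ we have
\[c_\alpha(T)=\sum_{\beta\le\alpha}\binom\alpha\beta(-u)^{\alpha-\beta}T(u^\beta).\]
Its norm in $\G(W_\delta)$ is at most $R_\delta\,\delta^{|\alpha|}$, for a constant $R_\delta$. Since $\delta$ can be arbitrarily small, (a) follows.

(b) By induction on $\beta$, we have $T(z^\beta)=0$ for all $\beta$. The ring $K'[z]$ is dense in $\cO(W_\delta)$, so $T$ vanishes on $\cO(W_\delta)$. Thus $T$ vanishes on all stalks, and a section of a coherent sheaf is determined by its germs.
\end{proof}

\subsection{Uniform decay}\label{Uniform}

\begin{thm}
Let $X'$ be an affinoid subdomain of $X$. Suppose that $X'\Subset X$, or that $k$ is uncountable. Then $T|_{X'}$ lies in the image of $(\G\otimes_\cO\w\D)(X')$ under $\rho$.
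\end{thm}

\begin{proof}
It is enough to show that $(c_\alpha(T))$ is rapidly decreasing in $\G(X')$. For then $\rho(\sum c_\alpha(T)\partial^\alpha/\alpha!)$ has the same coefficients as $T|_{X'}$, and the two agree by Lemma \ref{Pointwise}(b).

By flatness, $\G(X')$ embeds in the direct sum of the modules $\cO(X')\otimes M$, where $M$ runs over the coprimary quotients of $\G(X)$. So we fix one such $M$ and work with the images of the $c_\alpha(T)$ in it.

Put $A=\cO(X)/\Ann M$ and choose a Noether normalisation $K\langle t\rangle=K\langle t_1,\ldots,t_r\rangle\hookrightarrow A$. Let $\psi\colon\Sp A\to\Sp K\langle t\rangle$ be the corresponding finite map. The only associated prime of the $A$-module $M$ is the nilradical. Hence $M$ is torsion-free over $K\langle t\rangle$, and there is a $K\langle t\rangle$-linear embedding $M\hookrightarrow K\langle t\rangle^d$.

Let $f_{\alpha,1},\ldots,f_{\alpha,d}\in K\langle t\rangle$ be the components of the image of $c_\alpha(T)$. Since $T$ is continuous, $|f_{\alpha,i}|_1\le R^{|\alpha|+1}$ for some $R$. For each maximal ideal $\mathfrak m$ of $K\langle t\rangle$, the module $M/\mathfrak mM$ has finite length. So Lemma \ref{Pointwise}(a) gives
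\begin{equation}\label{decay}
|f_{\alpha,i}(b)|^{1/|\alpha|}\to0\qmb{for every point}b\in\Sp K\langle t\rangle.
\end{equation}

Suppose first that $k$ is uncountable. Scale each non-zero $f_{\alpha,i}$ to have norm $1$, and reduce it to a non-zero polynomial over $k$. These countably many polynomials are simultaneously non-zero at some point of $k^r$. At a lift $b$ of that point, $|f_{\alpha,i}(b)|=|f_{\alpha,i}|_1$ for all $\alpha$ and $i$. So \eqref{decay} shows that $(c_\alpha(T))$ is rapidly decreasing in $M$.

Suppose instead that $X'\Subset X$. Then $A$ has affinoid generators $g=(g_1,\ldots,g_N)$ that are bounded by some $\delta<1$ on $Z:=X'\cap\Sp A$. Power-bounded elements of $A$ are integral over the image of $K^\circ\langle g\rangle$ \cite[\S6.3.4]{BGR}. So each $t_l$ satisfies a monic equation whose coefficients are power series in $g$ over $K^\circ$. Replacing these coefficients by their constant terms, we obtain a monic polynomial $P_l$ over $K^\circ$ with $|P_l(t_l)|\le\delta$ on $Z$. Thus at each point of $Z$, the value of $t_l$ is within $\delta^{1/\deg P_l}$ of a root of $P_l$.

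We may check rapid decrease after a finite extension of scalars, and such an extension preserves \eqref{decay} and the embedding of $M$. So we may assume that $\psi(Z)$ lies in a finite disjoint union $\Delta$ of polydiscs of radius $|\eta|<1$ with $K$-rational centres, where $\eta\in K$. By \eqref{decay} and Lemma \ref{Hartogs}, each family $(f_{\alpha,i})_\alpha$ is rapidly decreasing in $\cO(\Delta)$. By flatness, $\cO(\Delta)\otimes_{K\langle t\rangle}M$ is a submodule of $\cO(\Delta)^d$, and it is closed. So $(c_\alpha(T))$ is rapidly decreasing in this module, which is the module of sections of $M$ over $\psi^{-1}(\Delta)$. Restricting to $Z$ completes the proof.
\end{proof}

\section{Main results}\label{Main}

\subsection{Proof of Theorem \ref{ThmA}}
The morphisms in the statement are $\pi$-linear, so this is a special case of Theorem \ref{CohCont}. \qed

\subsection{Proof of Theorem \ref{ThmB}}
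Part (a) is the case $\F=\G=\cO$ of part (b). By adjunction, the map in (b) is the map
\[\Hom_\cO(\F,\ \G\otimes_\cO\w\D)\longrightarrow\Hom_\cO(\F,\ \sHom_K(\cO,\G))\]
induced by $\rho$, where $\cO$ acts on both targets from the right. It is injective by Subsection \ref{Induced}.

Let $u\colon\F\to\sHom_K(\cO,\G)$ be $\cO$-linear. By Subsection \ref{NoBdry}, there is an admissible covering of $X$ by affinoids $W'$, each contained in an affinoid $W$ with coordinates, such that $W'\Subset W$ if $k$ is countable. The sheaf $\F|_W$ is generated by finitely many sections $f_i\in\F(W)$. By Theorem \ref{Uniform}, each $u(f_i)|_{W'}$ is a section of the $\cO$-submodule $\G\otimes_\cO\w\D$. So $u$ factors through this subsheaf over each $W'$, and hence over $X$. This proves (b).

For (c), let $T\colon\F\to\G$ be additive. It is continuous by Theorem \ref{ThmA}, and hence $\Qp$-linear. Apply Proposition \ref{Const}, with $K_1=\Qp$, to the composite of $T$ with each local $\cO$-linear map $\cO\to\F$. It shows that $T$ commutes with the elements of $K$ that are algebraic over $\Qp$. These are dense in $K$, because by the Ax--Sen--Tate theorem \cite{Ax} every closed subfield of $\Cp$ is the closure of an algebraic extension of $\Qp$. So $T$ is $K$-linear. \qed

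\subsection{Invertible operators}\label{Units}

\begin{lem}
Let $W=\Sp K'\langle z_1,\ldots,z_n\rangle$, with $K'/K$ finite. Every unit of $\w\D(W)$ lies in $\cO(W)$.
\end{lem}

\begin{proof}
For $P=\sum a_\alpha\partial^\alpha$ and $R>1$, put $\|P\|_R=\max_\alpha\|a_\alpha\|R^{|\alpha|}$. This is a Gauss norm of the symbol $\sum a_\alpha\xi^\alpha$. By the Leibniz rule, the symbol of $PP'$ differs from the product of the symbols by a series of norm at most $R^{-1}\|P\|_R\|P'\|_R$. Hence $\|\cdot\|_R$ is multiplicative.

If $P$ is a unit, then $\|P\|_R\|P^{-1}\|_R=1$ for all $R>1$. Both factors are non-decreasing in $R$, so $\|P\|_R$ is constant. Thus $a_\alpha=0$ for all $\alpha\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}
(a) The statement is local, so it is enough to consider a $K$-linear automorphism $T$ of $\cO$. Every point has polydisc neighbourhoods $W'\Subset W$. By Theorem \ref{Uniform}, $T$ and $T^{-1}$ restrict to elements of $\w\D(W')$. By Lemma \ref{Units}, $T$ is multiplication by $T(1)$ on $W'$. So $T(f)-fT(1)$ has zero germ at every point, for every local section $f$.

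(b) Identify $Y$ with $X$ by $h$. Transporting the multiplication of $\cO_Y$ gives the sheaf of vector spaces $\cO_X$ a second commutative $K$-algebra structure, which we denote by $\ast$. Let $W$ be an open affinoid of $Y$. If $u$ is a $\ast$-unit on $W$, then $f\mapsto u\ast f$ is a $K$-linear automorphism of $\cO_X|_W$, and so it is $\cO_X$-linear by (a). A Banach algebra is spanned by its units, so the same holds for every section $u$ over $W$.

It follows that $f\ast g=cfg$ for all local sections $f$ and $g$, where $c=1\ast1$ and $1$ is the identity of $\cO_X$. The section $c$ is a unit of $\cO_X$, because $\ast$ has an identity element. Multiplication by $c$ is then an isomorphism of sheaves of $K$-algebras $(\cO_X,\ast)\to\cO_X$.

(c) Applying Theorem \ref{ThmB}(a) to the admissible open subsets of $X$, we see that $\w\D\to\sHom_K(\cO,\cO)$ is an isomorphism of sheaves. So the two evaluation maps
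\[\M\to\sHom_K(\sHom_{\w\D}(\M,\cO),\cO)\qmb{and}\mathcal S\to\sHom_{\w\D}(\sHom_K(\mathcal S,\cO),\cO)\]
are isomorphisms for $\M=\w\D$ and for $\mathcal S=\cO$. Both functors are additive and commute with restriction. Hence they exchange the two categories in the statement, and the evaluation maps are isomorphisms on all of their objects. \qed

\appendix
\section{The hypotheses cannot be dropped}\label{Sharp}

\subsection{Dimension one}

\begin{prop}
Let $K$ be algebraically closed and let $X$ be the closed unit disc. Then $\cO_X$ has a discontinuous $K$-linear endomorphism.
\end{prop}

\begin{proof}
Suppose that we have linear forms $\lambda_W\colon\cO(W)\to K$, for all non-empty connected affinoid subdomains $W$, which are compatible with restriction and satisfy $\lambda_W(1)=1$. They define an endomorphism $T$ of $\cO_X$ whose values are locally constant functions. Let $W$ be a union of two disjoint closed discs, and let $e$ be the characteristic function of one of them. Then $Te=e$. But $e$ is a limit of polynomials in $\cO(W)$, and $T$ sends each polynomial to a constant. So $T$ is discontinuous on $W$.

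The forms $\lambda_W$ exist if $1\in\cO(X)$ has non-zero image in the colimit of the vector spaces $\cO(W)$ under restriction. A relation in this colimit involves only finitely many connected affinoids $W_1,\ldots,W_m$. So it is enough to construct compatible forms for these.

Each $W_i$ is a closed disc with finitely many disjoint open discs removed \cite[\S9.7.2]{BGR}; we call the latter its holes. Choose a finite set $\mathcal T$ of closed discs that contains $X$, the outer disc of each $W_i$ and, for each hole, both the closed disc of the same radius around it and some closed disc inside it. Enlarge $\mathcal T$ so that it contains the smallest disc around any two of its members. Then $\mathcal T$ is a tree under inclusion.

For $D\in\mathcal T$, let $V_D$ be $D$ with those of its residue discs removed that contain a member of $\mathcal T$. For an edge $D'\subset D$ of the tree, let $V_{D'D}$ be the union of $V_D$, $V_{D'}$ and the open annulus between them. It is a connected affinoid, so $\cO(V_{D'D})\to\cO(V_{D'})$ is injective. Working down from the root, we can therefore choose linear forms $\lambda_D$ on $\cO(V_D)$ with $\lambda_D(1)=1$, such that $\lambda_D$ and $\lambda_{D'}$ agree on $\cO(V_{D'D})$ for every edge.

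We have $V_D\subset W_i$ exactly when $D$ lies in the outer disc of $W_i$ and in none of its holes. These $D$ form a non-empty subtree, and $V_{D'D}\subset W_i$ for each of its edges. So $\lambda_{W_i}(f):=\lambda_D(f|_{V_D})$ does not depend on the choice of $D$ in this subtree. The resulting forms are compatible with restriction.
\end{proof}

\subsection{Countable residue fields}
The following example adapts the construction of Ardakov and Ben-Bassat \cite{ABB} to polydiscs.

\begin{prop}
Let $k$ be countable and let $X=\Sp K\langle z_1,\ldots,z_n\rangle$ with $n\ge1$. Then $\w\D(X)\to\End_K(\cO_X)$ is not surjective.
\end{prop}

\begin{proof}
Let $g_1,g_2,\ldots\in K^\circ[z]$ be lifts of all the non-zero polynomials in $k[z]$, and put $a_m=\pi^m(g_1\cdots g_m)^{m^2}$. We claim that
\[T(f):=\sum_{m\ge1}a_m\,\partial_1^m(f)/m!\]
converges in $\cO(W)$ for every rational subdomain $W$ of $X$ and every $f\in\cO(W)$. The supremum norm of $\cO(W)$ is the maximum of finitely many multiplicative seminorms, namely the points of the Shilov boundary. So it is enough to show that the terms tend to zero for each such seminorm $|\cdot|_\xi$.

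If $|\cdot|_\xi$ induces the Gauss norm on $K[z]$, then $|\partial_1^m(f)/m!|_\xi\le|f|_\xi$ for rational functions $f$, and hence for all $f\in\cO(W)$ by density. In this case $|a_m|_\xi=|\pi|^m\to0$. Otherwise $|g_i|_\xi<1$ for some $i$. Then $|a_m|_\xi^{1/m}\to0$, whereas $\|\partial_1^m(f)/m!\|$ grows at most exponentially. This proves the claim.

So $T$ defines an endomorphism of $\cO_X$. Its coefficients include the $a_m$, which have norm $|\pi|^m$ on $X$ and are therefore not rapidly decreasing.
\end{proof}

\end{document}
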